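\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\s{\mathcal S}
\def\dv{\operatorname{div}}
\def\Dv{\operatorname{Div}}
\def\dist{\operatorname{dist}}
\def\vf{\mathbf f}\def\vy{\mathbf y}\def\vz{\mathbf z}
\def\vh{\mathbf h}\def\vs{\mathbf s}\def\vt{\mathbf t}
\def\pf{\noindent{\bf Proof. }}

\begin{document}
\title[The degenerate Dirichlet problem for the Abreu equation]{The degenerate Dirichlet problem for the Abreu equation on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract. We find the necessary and sufficient condition on the scalar curvature for the Dirichlet problem of the Abreu equation, with infinite Hessian determinant on the boundary, to be solvable. The criterion holds on uniformly convex domains in all dimensions. It holds on all bounded convex domains exactly when $n\le14$. The solution is unique and its K\"ahler metric is incomplete.}

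\vskip 0.1in

For torus invariant K\"ahler metrics, prescribing the scalar curvature amounts to solving a fourth order equation for a convex function, the Abreu equation (\cite{Ab}). On a polytope its solvability is tied to stability (\cite{D1}). Interior estimates under uniform stability are due to Donaldson for $n=2$ (\cite{D2}) and to Chen, Han, Li and Sheng in general (\cite{CHLS}).

On smooth uniformly convex domains one may prescribe the boundary values of the function and of the inverse $w$ of its Hessian determinant. When the values of $w$ are positive, this problem is solvable for every bounded curvature (Chau--Weinkove \cite{CW}; see also Le \cite{L1}). Chen, Li and Sheng (\cite{CLS}) treated the degenerate case $w=0$, which produces metrics on the complex torus $(\mathbb C^*)^n$. They assumed that all data are smooth, that the boundary function is strictly convex and that the curvature has a positive lower bound. They expected their metrics to be incomplete. Le (\cite{L2}, \cite{L3}) later proved that on any bounded convex domain a solution satisfies $w\le C\dist(\cdot,\partial\Omega)$.

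In this paper we determine for which curvatures the degenerate problem is solvable, and we allow corners and flat faces. The main difficulty is to show that the boundary values are attained. This turns out to depend on the dimension.

The results are stated in \S1. The determinant is estimated in \S2, where Lemma \ref{det} is the key lemma. In \S3 we study blow-up limits, and in \S4 uniqueness and necessity. The two theorems are proved in \S5 and \S6.

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain. A smooth function $u$ is called strictly convex if $(u_{ij})>0$. We write $(u^{ij})$ for the inverse and $(U^{ij})$ for the cofactor matrix of $(u_{ij})$, put $w=\det(u_{ij})^{-1}$, and sum over repeated indices. The Abreu operator is
$$\s(u)=-\frac{\partial^2u^{ij}}{\partial\xi_i\partial\xi_j}=-U^{ij}w_{ij}.$$
Throughout, $K\in C^\infty(\Omega)\cap L^\infty(\Omega)$, and $\varphi\in C(\bar\Omega)$ is convex. We look for $u\in C(\bar\Omega)$, smooth and strictly convex in $\Omega$, with $w\in C(\bar\Omega)$ and
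\begin{equation}\label{D}
\s(u)=K\ \text{ in }\Omega,\qquad u=\varphi,\quad w=0\ \text{ on }\partial\Omega .
\end{equation}
The condition on $K$ is
\begin{equation}\label{P}
\int_\Omega Kh>0\quad\text{for every concave function $h\ge0$ on $\Omega$, $h\not\equiv0$.}
\end{equation}
We call $\Omega$ {\em uniformly convex} if each point of $\partial\Omega$ lies on the boundary of a ball of fixed radius containing $\Omega$. This is the sense in which strict convexity of $\partial\Omega$ is used in \cite{CLS}.

\begin{theorem}\label{main}
Assume both of the following:
\begin{itemize}
\item[(i)] $n\le14$, or $\Omega$ is uniformly convex;
\item[(ii)] $n=2$, or $\varphi\in C^{1,\alpha}(\bar\Omega)$ for some $\alpha>1-2/n$.
\end{itemize}
Then \eqref{D} has a solution if and only if \eqref{P} holds, and the solution is unique. If $\varphi\in C^{1,1}(\bar\Omega)$, then $|Du|\to\infty$ at every boundary point at which $\Omega$ has an interior tangent ball.
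\end{theorem}

Condition \eqref{P} holds if $K\ge0$ and $K\not\equiv0$, so Theorem \ref{main} contains the main theorem of \cite{CLS}. It also allows $K$ to change sign. For example it holds if $\int K_+\dist(\cdot,\partial\Omega)>\operatorname{diam}(\Omega)\int K_-$. Neither hypothesis of the theorem can be removed, and the number $14$ is sharp.

\begin{theorem}\label{ex}
In each of the following cases there is $K\in C^\infty(\Omega)\cap L^\infty(\Omega)$ satisfying \eqref{P} for which \eqref{D} has no solution:
\begin{itemize}
\item[(a)] any $n\ge15$, $\varphi=0$, and a suitable convex $C^2$ domain whose boundary contains no segment;
\item[(b)] any $n\ge4$, a suitable $\Omega$, and a suitable convex $\varphi\in C(\bar\Omega)$.
\end{itemize}
\end{theorem}

We do not determine the best exponent in (ii), nor whether (ii) is needed when $n=3$.

A solution defines the K\"ahler metric $u_{ij}d\xi_id\xi_j+u^{ij}d\theta_id\theta_j$ of scalar curvature $K$ on $\Omega\times T^n$. If $|Du|=\infty$ on $\partial\Omega$, then $Du$ maps $\Omega$ onto $\R^n$, and the Legendre transform of $u$ is a potential for this metric on the whole complex torus.

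\begin{corollary}\label{cor}
If $\partial\Omega$ and $\varphi$ are $C^{1,1}$, and {\rm(i)} and \eqref{P} hold, then \eqref{D} yields a $T^n$-invariant K\"ahler metric of scalar curvature $K$ on $(\mathbb C^*)^n$. For any $\Omega$, $\varphi$ and $K$, the metric of a solution of \eqref{D} is incomplete.
\end{corollary}

\begin{remark}\rm
At a corner one cannot require $|Du|=\infty$. On the triangle $|y|<t<1$ let $u=tV(y/t)+\psi(t)$, where $1/V''(z)=1-z^2$ and $1/\psi''=(1-t)(1+2t)$. Then $u$ is continuous on the closed triangle, $\s(u)=12$, and $w=t(1-t)(1+2t)(1-y^2/t^2)$. But $Du(t,0)$ stays bounded as $t\to0$.
\end{remark}

\section{Estimates for the determinant}

The symbols $\nabla$, $\langle\,,\rangle$, $\|\cdot\|$ refer to the metric $G=u_{ij}d\xi_id\xi_j$. The symbols $D$, $\dv$, $|\cdot|$ and all integrals are Euclidean. Put $x=Du$, $F=\log w$ and $Lg=u^{ij}g_{ij}$. Since $\partial_iU^{ij}=0$,
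\begin{equation}\label{id}
\dv\nabla g=Lg+\langle\nabla F,\nabla g\rangle,\qquad \dv\nabla F=-\s(u),\qquad \nabla x_i=\partial/\partial\xi_i .
\end{equation}
The operator $\s$ is invariant under affine changes of $\xi$, and $\s(\lambda u)=\s(u)/\lambda$.

The first lemma is a variant of Le's estimate, and uses his barrier (\cite{L3}).

\begin{lemma}\label{up}
Suppose that $\s(u)\le\kappa$ in $\Omega$, $w\in C(\bar\Omega)$ and $w=\tau\in(0,1]$ on $\partial\Omega$. Then $w\le C(\tau+\dist(\cdot,\partial\Omega))$, where $C$ depends on $n$, $\kappa$ and a bound for $\operatorname{diam}\Omega$.
\end{lemma}
\pf Given a supporting hyperplane, choose orthonormal coordinates $(t,y)\in\R\times\R^{n-1}$ in which it is $\{t=\tau\}$, with $\Omega\subset\{t>\tau\}$ and $(\tau,0)\in\partial\Omega$. Let $b=t-\epsilon t^{1+1/n}(A+|y|^2)$. Then
$$\det(-D^2b)=\epsilon^n2^{n-1}\tfrac{n+1}{n^2}\big(A-(2n+1)|y|^2\big)t^{n-1}.$$
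Take $A$ large and then $\epsilon$ small. Then $b$ is concave, $t/2\le b\le t$ and $\det(-D^2b)\ge cb^{n-1}$. If $\Lambda=\max(w/b)>2$, the maximum is interior, and there
$$\kappa\ge-\Lambda U^{ij}b_{ij}\ge n\Lambda w^{-(n-1)/n}(cb^{n-1})^{1/n}=n(c\Lambda)^{1/n}.\qquad\Box$$

In the next two lemmas $u$ is smooth and strictly convex, the section $S=\{u\le0\}$ is compact, and
\begin{equation}\label{sec}
B_r(0)\subset S\subset B_R(0),\qquad u\ge-M,\qquad \s(u)\ge-\kappa\ \text{ on }S,
\end{equation}
with $\kappa\ge0$. Constants depend on $n,r,R,M,\kappa$ and on the parameter in the statement. An estimate of the following type, with exponent $2n$, is the core lemma of \cite{CLS}; compare \cite{D2} and \cite{CHLS}. We shall need the exponents $n$ and $n-2$.

\begin{lemma}\label{det}
If $\gamma>0$ and $\gamma+2\sqrt\gamma>n$, there are constants $\beta,C$ such that
$$\det(u_{ij})\le C|u|^{-\beta}(1+|Du|)^\gamma\quad\text{in }\{u<0\}.$$
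\end{lemma}
\pf Let $f=\xi\cdot x-u$. By \eqref{sec}, $r|x|\le f\le R|x|+M$. Put
$$\rho=-u,\qquad \psi(x)=\tfrac12\min(r,1)\sqrt{1+|x|^2},\qquad \Theta=1+f-\psi\ge\tfrac12(1+f).$$
By \eqref{id}, $\nabla\Theta=(\xi_i-\psi_i)\partial/\partial\xi_i$, so $\dv\nabla\Theta=n-\psi_{ij}u_{ij}$. Since $\psi\ge x_i\psi_i$,
$$\mu:=\langle\nabla u,\nabla\Theta\rangle/\Theta\ge1-(1+M)/\Theta .$$
The function $Z=F-\beta\log\rho+\gamma\log\Theta$ has an interior minimum in $S$. At this point $\nabla F=\beta\nabla\rho/\rho-\gamma\nabla\Theta/\Theta$. Inserting this in \eqref{id} gives
$$0\le LZ=-\s(u)-(\beta^2-\beta)\frac{\|\nabla u\|^2}{\rho^2}-\gamma\frac{\|\nabla\Theta\|^2}{\Theta^2}+\frac{\beta(n-\gamma\mu)}\rho+\gamma\,\frac{n-\psi_{ij}u_{ij}}\Theta .$$
Applying the Schwarz inequality to the two squares, we get
\begin{equation}\label{mp}
\frac{\gamma\,\psi_{ij}u_{ij}}\Theta\le\kappa+2\gamma n+\frac\beta\rho(n-\Gamma\mu),\qquad \Gamma=\gamma+2\sqrt{\gamma(1-1/\beta)} .
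\end{equation}
Write $\gamma+2\sqrt\gamma=n+3\delta$. Choose $\beta\ge n$ so large that $\Gamma\ge n+2\delta$ and $\beta\delta>M(\kappa+2\gamma n)$. The left side of \eqref{mp} is positive, so $\Gamma\mu<n+\delta$. Hence $\Theta\le C$ and $|x|\le C$ at the minimum point. Now \eqref{mp} gives $\sum u_{ii}\le C/\rho$, and so $w\ge c\rho^n$ there. Thus $\min Z\ge-C$. $\Box$

\begin{lemma}\label{L1}
For $\delta>0$ we have $\int_{\{u\le-\delta\}}\big(\|\nabla u\|^2+\sum u^{ii}\big)\le C$.
\end{lemma}
\pf We integrate by parts, as in \cite{D2}. Let $\ell$ be $0$ or $-\delta/2+\delta\xi_i/(4R)$, and let $\rho=(\ell-u)_+$ on $S$. Then $\int_SL(\rho^2)=-\int_S\s(u)\rho^2$, that is,
$$\int_{\{\rho>0\}}\|\nabla(\ell-u)\|^2=\int_S\big(n\rho-\tfrac12\s(u)\rho^2\big)\le C .$$
Each set $\{\rho>0\}$ contains $\{u\le-\delta\}$, and $\|\nabla\xi_i\|^2=u^{ii}$. $\Box$

\section{Estimates for blow-up limits}

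A loss of boundary values will produce a blow-up limit of a special form. Here we exclude such limits for $n\le14$. We take limits fibred over an orthant of maximal dimension, and then use an integral inequality with logarithmic cutoffs. To our knowledge this scheme originates in the work \cite{O} on the affine Bernstein problem. No result of \cite{O} is used.

Let $\mathcal C$ be the class of local Hausdorff limits $E\subset\R\times\R^n$ of sets $\{(s,\xi):u_k(\xi)\le s\le H_k\}$. Here $u_k$ is smooth and strictly convex on a convex domain, $\{u_k\le H_k\}$ is compact, $H_k\to\infty$, and $\s(u_k)\ge-\epsilon_k$ with $\epsilon_k\downarrow0$. This class is closed under limits and under the maps $(s,\xi)\mapsto(\lambda s,A\xi)$, where $\lambda>0$ and $A\in GL(n)$.

For $1\le j\le n$ put $m=n-j$, and write $\xi=(t,y)\in\R^j\times\R^m$, $z=(s,t)$, $E_z=\{y:(z,y)\in E\}$ and $\mathcal O=[0,\infty)^{j+1}$. We call $E\in\mathcal C$ a {\em $j$-model} if
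$$\mathcal O\times\{0\}\subset E\subset\mathcal O\times\R^m$$
and the fibre over $\mathbf1=(1,\dots,1)$ is compact with nonempty interior. By convexity,
\begin{equation}\label{fib}
E_z\subset\lambda E_{z'}\quad\text{if }\lambda\ge1\text{ and }\lambda z'-z\in\mathcal O .
\end{equation}

We use three elementary facts.

First, by John's lemma a convex body containing $0$ can be {\em normalized} by a linear map, so that it contains some unit ball and lies in $B_{2m}(0)$.

Second, if closed convex sets converge to a set containing $\mathcal O\times\{0\}$, then their fibres over $\mathbf1$ converge to its fibre. Indeed, a point over $z$ close to $\mathbf1$ is moved into the fibre over $\mathbf1$ by a convex combination, of small weight, with points close to $\mathcal O\times\{0\}$.

Third, a model is the epigraph of a convex function $v\ge0$, and $u_k\to v$ locally uniformly in the interior $\mathcal D$ of $\{v<\infty\}$. By \eqref{fib} the sets $E\cap\{s+\sum t_i\le M\}$, $M>0$, are convex bodies. Hence, for large $k$, the sections $\{u_k+\sum t_i\le M\}$ are compact, and Lemmas \ref{det} and \ref{L1} apply to them uniformly. In particular
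\begin{equation}\label{ball}
\limsup_k\int_B\sum u_k^{ii}<\infty\quad\text{for every closed ball }B\subset\mathcal D .
\end{equation}
It follows that $v\not\equiv0$ on $\mathcal D$. Otherwise $\int_B(u_k)_{11}\to0$, which contradicts \eqref{ball} and $u_{11}u^{11}\ge1$. So there is no $n$-model.

\begin{lemma}\label{center}
Let $j$ be the largest index for which a $j$-model exists. There is $C$ such that every $j$-model satisfies $B_1(0)\subset E_{\mathbf1}\subset B_C(0)$ after a linear change of $y$.
\end{lemma}
\pf If not, we normalize the fibres of a sequence of $j$-models and obtain in the limit a $j$-model with $0\in\partial E_{\mathbf1}$. Choose linear coordinates $y=(t_{j+1},y')$ so that $t_{j+1}\ge0$ on $E_{\mathbf1}$ and the positive $t_{j+1}$-axis meets the interior of $E_{\mathbf1}$. By \eqref{fib}, $t_{j+1}\ge0$ on $E$. Dilate $t_{j+1}$ by $1/\epsilon$, and normalize the slice $E_{\mathbf1}\cap\{t_{j+1}=\epsilon\}$ by a linear change of $y'$. A limit as $\epsilon\to0$ contains $\mathcal O\times\{0\}$ and a ray in the direction of $t_{j+1}$. So it is a $(j+1)$-model, a contradiction. $\Box$

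\begin{prop}\label{nomodel}
If $n\le14$, there is no $j$-model for any $j$.
\end{prop}
\pf Adding to $u_k$ the sum of the squares of $14-n$ new variables, we may assume $n=14$. Let $E$ be a $j$-model with $j$ maximal, so $1\le m\le13$. We omit the index $k$ and put
$$A(R)=\{\xi:\ e^{-R}\le u,t_1,\dots,t_j\le e^R\},\qquad h=\sum y_a\frac{\partial u}{\partial y_a},\qquad \Phi=w^{-1/2}h^{-6}.$$
By Lemma \ref{center}, $u(t,0)\to0$ locally uniformly in $\{t_i>0\}$. So for fixed $R$ and large $k$, the set $A(R)$ is compact and $h\ge u-u(t,0)\ge u/2$ on it.

Consider the vector fields
$$\vf=\tfrac12\nabla F,\quad \vy=\frac1h\sum y_a\frac\partial{\partial y_a},\quad \vz=\frac1h\sum\frac{\partial u}{\partial y_a}\nabla y_a,\quad \vs=\nabla\log u,\quad \vt_i=\nabla\log t_i .$$
They satisfy
$$\vh:=\vy+\vz=\nabla\log h,\qquad \langle\vy,\vz\rangle=1/h,\qquad \langle\vy,\vs\rangle=1/u .$$
Let $\Dv X=\Phi^{-1}\dv(\Phi X)=\dv X-\langle\vf+6\vh,X\rangle$. By \eqref{id},
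\begin{gather*}
\Dv\vf=-\tfrac12\s(u)-\langle\vf,\vf+6\vh\rangle,\\
\Dv\vy=\langle\vy,m\vz-\vf-7\vh\rangle,\qquad \Dv\vz=\langle\vz,m\vy+\vf-7\vh\rangle,\\
\Dv\vs=\langle\vs,14\vy+\vf-6\vh-\vs\rangle,\qquad \Dv\vt_i=\langle\vt_i,\vf-6\vh-\vt_i\rangle .
\end{gather*}
Since $m\le13$ and $\langle\vy,\vz\rangle>0$, we obtain
\begin{multline*}
\Dv(\vf+13\vy+37\vz)+\tfrac12\s(u)\\
\le-\|\vf+\tfrac{19}2\vh-25\vz\|^2-\tfrac34\|\vh\|^2+7\langle\vh,\vz\rangle-25\|\vz\|^2 .
\end{multline*}
The right side is negative definite in $(\vf,\vh,\vz)$, because $49<75$. Put
$$\mathcal P=\|\vs\|^2+\sum\|\vt_i\|^2,\qquad \mathcal Q=\mathcal P+\|\vf\|^2+\|\vy\|^2+\|\vz\|^2 .$$
Note that $-\s(u)\le\epsilon_k=\epsilon_ku\langle\vy,\vs\rangle\le\epsilon_ku\mathcal Q$. Hence there are absolute constants $\epsilon,c>0$ such that $X=\vf+13\vy+37\vz+\epsilon(\vs+\sum\vt_i)$ satisfies
$$\Dv X\le-c\mathcal Q\quad\text{on }A(2R)\text{ for large }k .$$
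Let $\eta$ be a cutoff function of $(\log u,\log t_1,\dots,\log t_j)/R$, equal to $1$ on $A(R)$ and supported in $A(2R)$. Then $\|\nabla\eta\|^2\le CR^{-2}\mathcal P$. Multiplying by $\eta^2\Phi$, integrating by parts and using $\|X\|^2\le C\mathcal Q$, we get
\begin{equation}\label{cac}
\int_{A(R)}\mathcal Q\,\Phi\le\frac C{R^2}\int_{A(2R)}\mathcal P\,\Phi .
\end{equation}

Let $I(R)=\limsup_k\int_{A(R)}\mathcal P\Phi$. We claim that
\begin{equation}\label{gr}
I(R)\le CR^{j+1}\quad\text{for }R\ge1 .
\end{equation}
It suffices to bound, independently of $z^0$, the upper limit of the integral over the set where $(u,t)$ lies in a box $\prod_\alpha[z^0_\alpha,2z^0_\alpha]$. The measure $\mathcal P\Phi\,d\xi$ is invariant under dilations of $u$ and of each $t_i$, and under linear changes of $y$. So by Lemma \ref{center} we may assume $z^0=\mathbf1$ and $B_1(0)\subset E_{\mathbf1}\subset B_C(0)$.

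By \eqref{fib}, for large $k$ and $t\in[1,2]^j$, we have $u\le1$ on the ball of radius $1/4$ about $(t,0)$. Comparing with the tangent plane at a point $(t,y)$ where $1\le u\le2$ gives $|Du|\le4h$ there. Also $h\ge1/2$. Now apply Lemma \ref{det} to $u+\sum t_i-2j-3$, with $\gamma=12$. It gives $\Phi\le C$ on our set, and Lemma \ref{L1} gives $\int\mathcal P\le C$. By \eqref{fib} the constants do not depend on $z^0$. This proves \eqref{gr}.

By \eqref{cac}, $I(R)\le CR^{-2}I(2R)$. Iterating and using \eqref{gr}, we find $I\equiv0$. Thus $\int_{A(R)}\mathcal Q\Phi\to0$ for every $R$.

On the other hand, take a closed ball $B\subset\mathcal D$ on which $v>0$. For some $R$ and all large $k$ it lies in $A(R)$, and $h\le C$ on it. Since $\mathcal Q\ge2/h$,
$$\int_B\mathcal Q\,\Phi\ge c\int_Bw^{-1/2}\ge c\int_B\Big(\sum u^{ii}\Big)^{-7}.$$
By \eqref{ball} and Jensen's inequality the last integral has a positive lower bound. This is a contradiction. $\Box$

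\section{Uniqueness and necessity}

For use in \S6 we allow an exceptional set. Let $N\subset\bar\Omega$ be a closed set of measure zero such that $\Omega'=\Omega\setminus N$ is connected and the exposed points of $\bar\Omega$ outside $N$ do not lie in a hyperplane. By Straszewicz's theorem $N=\emptyset$ is allowed. A bounded convex function $u$ on $\Omega$ {\em solves \eqref{D} off $N$} if
\begin{itemize}
\item $u$ is smooth and strictly convex in $\Omega'$, $\s(u)=K$ there, and $w\to0$ at $\partial\Omega'$;
\item $u\to\varphi$ at the points of $\partial\Omega\setminus N$, and $\limsup u\le\varphi$ at all points of $\partial\Omega$;
\item there are $g_k\in C^2(\R^n)$ with $g_k\ge0$, $g_k=1$ on $N$ and $\int_{\Omega'}(g_k+|Lg_k|)\to0$.
\end{itemize}

\begin{prop}\label{uniq}
If $u$ solves \eqref{D} off $N$, then \eqref{P} holds, and every solution of \eqref{D} equals $u$.
\end{prop}
\pf For a regular value $\epsilon$ of $w$, let $\sigma_\epsilon$ be the positive measure $U^{ij}w_iw_j|Dw|^{-1}dS$ on $\{w=\epsilon\}$. Two integrations by parts give
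$$\int_{\{w>\epsilon\}}\big((1-\epsilon/w)Lg+Kg\big)=\int g\,d\sigma_\epsilon .$$
By mollification this holds for convex $g$, with $Lg$ read as a measure. Taking $g=1$ bounds the masses. So along a sequence $\epsilon\to0$ the $\sigma_\epsilon$ converge weakly to a measure $\sigma$ on $\partial\Omega'$, which plays the role of the boundary measure of \cite{D1}. By monotone convergence,
\begin{equation}\label{green}
\int_{\Omega'}Lg+\int_\Omega Kg=\lim\int g\,d\sigma_\epsilon
\end{equation}
for bounded convex $g$, and hence for differences of such functions. The choice $g=g_k$ shows that $\sigma(N)=0$.

Let $\tilde u$ solve \eqref{D}. For $g=\tilde u-u$ the right side of \eqref{green} is $0$. In the same formula for $\tilde u$, with $g=u-\tilde u$, the right side is $\le0$. Adding the two,
$$\int_{\Omega'}\big(u^{ij}\tilde u_{ij}+\tilde u^{ij}u_{ij}-2n\big)\le0 .$$
The integrand is positive unless the two Hessians agree. So $u-\tilde u$ is affine, and the boundary values show that it is zero.

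Let $h\ge0$ be concave and not identically zero; it is bounded. By \eqref{green} with $g=-h$ we have $\int Kh\ge0$. If equality holds, then $h$ is affine and $\sigma$ is supported in $\{h=0\}$. In that case choose an exposed point $p\notin N$ with $h(p)>0$, and an affine function $t\ge0$ on $\bar\Omega$ vanishing only at $p$. The caps $\Omega_\delta=\Omega\cap\{t<\delta\}$ shrink to $p$. So for small $\delta$ their closures avoid $N$ and the support of $\sigma$, and $\operatorname{osc}_{\Omega_\delta}u\to0$.

Choose affine coordinates with $B_1(0)\subset\Omega_\delta\subset B_n(0)$. Then $\Omega_{\delta/4}$ contains a ball $B_{1/4}(q)$. Let $\ell$ be $\frac12-t/\delta$ or $\frac12-t/\delta+\xi_i/(4n)$. By convexity $\ell_+^2$ vanishes on $\bar\Omega\setminus\bar\Omega_\delta$. Applying \eqref{green} to these functions gives $\int_{B_{1/4}(q)}\sum u^{ii}\le C$, with $C$ independent of $\delta$. But $\int_{B_{1/8}(q)}u_{11}\le C\operatorname{osc}_{\Omega_\delta}u\to0$. This contradicts $u_{11}u^{11}\ge1$. $\Box$

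\begin{lemma}\label{inc}
If $u$ solves \eqref{D}, then $G$ is incomplete.
\end{lemma}
\pf Testing $\dv\nabla F=-K$ with $\min\{1,(F+k+1)_+\}$ gives
$$\int_{\{-k-1<F<-k\}}\|\nabla F\|^2\le\int|K| .$$
At distance at least $\delta$ from $\partial\Omega$ we have $|Du|\le C/\delta$, so the integral of $e^{-F}=\det(u_{ij})$ over that region is at most $C\delta^{-n}$. Hence $|\{F<-k\}|\le C\delta+Ce^{-k}\delta^{-n}$. Taking $\delta=e^{-k/(n+1)}$ and summing over $k$, we get $\int\|\nabla F\|<\infty$.

We conclude as in Gaffney \cite{G}. If $G$ were complete, there would be compactly supported Lipschitz functions $0\le\eta_k\uparrow1$ with $\|\nabla\eta_k\|\le1/k$. Then $\int K=\lim\int\langle\nabla F,\nabla\eta_k\rangle=0$, contrary to \eqref{P}. $\Box$

\medskip
The K\"ahler metric submerses onto $G$, so Corollary \ref{cor} follows from this lemma and Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}

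Uniqueness and the necessity of \eqref{P} are contained in Proposition \ref{uniq}. Assume \eqref{P}. We quote the following results.

\begin{prop}[\cite{CW}, \cite{L1}]\label{second}
Let $\Omega$ be smooth and uniformly convex, $K,\varphi\in C^\infty(\bar\Omega)$ and $\tau>0$. There is a strictly convex $u\in C^\infty(\bar\Omega)$ with $\s(u)=K$ in $\Omega$, and $u=\varphi$, $w=\tau$ on $\partial\Omega$.
\end{prop}

\begin{lemma}[see \cite{F}]\label{vol}
Let $u$ be convex on a bounded convex domain $Q$, with $\det D^2u\ge\lambda>0$ in the sense of Alexandrov. Then $\lambda|Q|^2\le C_n(\operatorname{osc}_Qu)^n$. If $n=2$, the graph of $u$ contains no segment.
\end{lemma}

Exhaust $\Omega$ by smooth uniformly convex domains $\Omega_k\Subset\Omega$. Choose strictly convex $\varphi_k\in C^\infty(\bar\Omega_k)$ with $|\varphi_k-\varphi|\le1/k$. Let $u_k$ be given by Proposition \ref{second} for $\Omega_k$, $K$, $\varphi_k$ and $\tau=1/k$. By Lemma \ref{up},
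\begin{equation}\label{wk}
w_k\le C\big(1/k+\dist(\cdot,\partial\Omega)\big).
\end{equation}
We pass to the limit in four steps.

\subsection{Step One}
\begin{lemma}
The functions $u_k$ are uniformly bounded.
\end{lemma}
\pf By \cite{CNS} there is a convex $\hat u\in C^\infty(\bar\Omega_k)$ with boundary values $\varphi_k$ whose Hessian determinant is the constant $\min\{1,\min\det D^2u_k\}$. By comparison, $|\hat u|\le C$ and $g=u_k-\hat u\le0$. With $\nu$ the outer normal,
$$-\int_{\Omega_k}Kg=\int_{\Omega_k}u_k^{ij}g_{ij}-\frac1k\int_{\partial\Omega_k}U_k^{ij}\nu_i\nu_j\,g_\nu\le n|\Omega| .$$
So the concave functions $h_k=\max\varphi+1-u_k\ge0$ satisfy $\int_{\Omega_k}Kh_k\le C$. By concavity, $\int h_k\ge|\Omega_k|\max h_k/(n+1)$. If $\max h_k$ were unbounded, a subsequence of $h_k/\max h_k$ would converge to a concave $h\ge0$ with $h\not\equiv0$ and $\int Kh\le0$. This contradicts \eqref{P}. $\Box$

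\medskip
A subsequence converges locally uniformly to a bounded convex function $u$. We extend $u$ to $\bar\Omega$ by its lower limits.

\subsection{Step Two}
\begin{lemma}
$u\in C(\bar\Omega)$, and $u=\varphi$ on $\partial\Omega$.
\end{lemma}
\pf Let $H\in C(\bar\Omega)$ be harmonic with boundary values $\varphi$. Then $\varphi\le H$, so $u_k\le H+1/k$ and $u\le H$. It remains to exclude $u(p)<\varphi(p)$ at a point $p\in\partial\Omega$. If this happens, there is an affine function $\ell$ with $\ell<\varphi$ on $\bar\Omega$ and $\ell(p)>u(p)$. For large $k$ the sections $\{u_k\le\ell\}$ are compact in $\Omega_k$ and contain a fixed ball.

{\bf Case 1.} $\Omega$ is uniformly convex. Say $\Omega\subset B_R(0)$ and $|p|=R$. Fix $0<\delta<\ell(p)-u(p)$ and put $v_k=u_k-\ell$. Lemma \ref{det} with $\gamma=n$ gives
$$\det D^2v_k\le C_1(1+|Dv_k|)^n\quad\text{on }\{v_k\le-\delta\}.$$
Let $\theta=R^2-|\xi|^2$ and $b=-\delta-A\sqrt\theta$, with $A\ge1$. Then $\det D^2b=A^nR^2\theta^{-1-n/2}$ and $1+|Db|\le2AR\theta^{-1/2}$. So $\det D^2b>C_1(1+|Db|)^n$ where $\theta<\theta_0$, with $\theta_0$ independent of $A$. Choose $A$ so that $b<v_k$ for all $k$ where $\theta\ge\theta_0$. A positive maximum of $b-v_k$ would be attained at an interior point with $\theta<\theta_0$, $v_k<-\delta$, $Db=Dv_k$ and $D^2b\le D^2v_k$. This is impossible. Hence $u-\ell\ge b$, which is false at $p$.

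{\bf Case 2.} $n\le14$. Let $t$ be an affine function with $t>0$ in $\Omega$ and $t(p)=0$. Let $-\delta<0$ be the minimum of $u-\ell$ on $\bar\Omega\cap\{t=0\}$. Take a minimum point as the origin, and choose coordinates $(t,y)$ so that the positive $t$-axis meets $\Omega$. Put $v=u-\ell+\delta$ and $v_k=u_k-\ell+\delta$. The compact convex sets $\{v_k\le s\le\delta\}$ converge to $\Sigma=\{v\le s\le\delta\}$.

The function $v$ is lower semicontinuous, and continuous on segments. So for each integer $i\ge2$ there is $\tau_i>0$ with
$$v\ge-i^{-2}\ \text{ on }\{t\le i\tau_i\},\qquad v(i\tau_i,0)\le i^{-2}.$$
Dilate $s$ by $i$ and $t$ by $1/\tau_i$, and normalize the fibre of $\Sigma$ over $(1/i,\tau_i)$ by a linear change of $y$. A subsequence of the images of $\Sigma$ converges to a set $E$. It contains the positive $s$-axis and $t$-axis, it lies in $\{s\ge0,\ t\ge0\}$, and its fibre over $(1,1)$ is a convex body. Since $\s(iv_k)=K/i$ and $i\delta\to\infty$, a diagonal choice of $k$ shows that $E\in\mathcal C$. So $E$ is a $1$-model, contrary to Proposition \ref{nomodel}. $\Box$

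\subsection{Step Three}
\begin{lemma}
$u$ is smooth and strictly convex in $\Omega$, and solves \eqref{D}.
\end{lemma}
\pf Fix $\xi_0\in\Omega$. We claim that there is an affine $\ell$ with $u(\xi_0)<\ell(\xi_0)$ and $\{u\le\ell\}\Subset\Omega$. By \eqref{wk}, $\det D^2u\ge c>0$, so for $n=2$ the claim follows from Lemma \ref{vol}. If $u(\xi_0)<\varphi(\xi_0)$, it follows from the convexity of $\varphi$.

In the remaining case we subtract an affine function so that $u\ge0=u(\xi_0)\ge\varphi(\xi_0)$. It suffices to show that $u>0$ on $\partial\Omega$. Suppose that $u(p)=0$ at some $p\in\partial\Omega$, and let $\lambda(\xi)=D\varphi(p)\cdot(\xi-p)$. Then $\lambda(\xi_0)\le\varphi(\xi_0)\le0$. Since $\varphi\ge0$ on $\partial\Omega$, we have $\lambda\ge0$ on the boundary of the tangent cone of $\Omega$ at $p$. If $\lambda\not\equiv0$, the half-space $\{\lambda<0\}$ meets this cone and misses its boundary, so it is the interior of the cone. In either case $\lambda\le0$ on $\Omega$.

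Therefore $\varphi\le C|\xi-p|^{1+\alpha}$. So $0\le u\le Cr^{1+\alpha}$ on the convex hull of $\xi_0$ and $\partial\Omega\cap B_r(p)$, whose volume is at least $cr^{n-1}$. Lemma \ref{vol} gives $r^{2n-2}\le Cr^{n(1+\alpha)}$ for small $r$. This contradicts $\alpha>1-2/n$, and the claim is proved.

By \eqref{wk} and Lemma \ref{det}, $c\le\det D^2u_k\le C$ on slightly smaller sections containing $\xi_0$. By \cite{C1} the $u_k$ have a uniform modulus of convexity near $\xi_0$. The Caffarelli--Guti\'errez estimate (\cite{CG}; see \cite{TW2} for a bounded right side) then gives a uniform H\"older bound for $w_k$. The interior $C^{2,\alpha}$ estimate of \cite{C2} and the Schauder estimates give smooth convergence near $\xi_0$. So $\s(u)=K$, and $w\le C\dist(\cdot,\partial\Omega)$ by \eqref{wk}. $\Box$

\subsection{Step Four}
\begin{lemma}
If $\varphi\in C^{1,1}(\bar\Omega)$ and $\Omega$ has an interior tangent ball at $p$, then $|Du|\to\infty$ at $p$.
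\end{lemma}
\pf Choose orthonormal coordinates with $p=0$, $\Omega\subset\{t>0\}$, and $t\le C|y|^2$ on $\partial\Omega$ near $0$. If the lemma fails, $u$ has a subgradient at $0$. So its derivative at $0$ along the $t$-axis is finite, and by the Hahn--Banach theorem some subgradient realizes this derivative. Subtracting an affine function, we get $u\ge0=u(0)$ and $u(t,0)=o(t)$. Then $D_y\varphi(0)=0$, so $u\le C|y|^2$ on $\partial\Omega$ near $0$.

Fix a small $\epsilon>0$. For small $T$, let $Q$ be the convex hull of $(T,0)$ and the boundary points near $0$ with $|y|^2\le\epsilon T$. On $Q$ we have $0\le u\le C\epsilon T$ and $\det D^2u\ge c/T$, while $|Q|\ge cT(\epsilon T)^{(n-1)/2}$. Lemma \ref{vol} gives $1\le C\epsilon$ with $C$ independent of $\epsilon$, a contradiction. $\Box$

\medskip
Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{ex}}

By Proposition \ref{uniq} it suffices to construct a function which solves \eqref{D} off a set $N$ but is not a solution. In this section $m=n-1$ and $\xi=(t,y)\in\R\times\R^m$. The first example is in the spirit of the homogeneous affine maximal graph of Trudinger and Wang (\cite{TW1}). The second is of Pogorelov type; compare \cite{LS}.

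\subsection{A self-similar solution}
Let $m\ge14$, $a=1/m$ and $0<c<a$. We solve $\s(v)=0$ in $\{t>0\}$ with
$$v=t^cV(r),\qquad r=|y|t^{-a}.$$
A dot denotes $r\,d/dr$. Put $\kappa=4-nc$ and
\begin{gather*}
h=\dot V,\qquad q=\dot h/h-1,\qquad 1/\lambda=a(1-a)-c(1-c)V/h,\\
\ell=a(1-a)\lambda,\qquad p=q-(c-a)^2\lambda,\qquad W=r^{2m}h^{-n}\lambda/p,\qquad \gamma=-\dot W/W .
\end{gather*}
Let $Y=\sum y_i\partial/\partial y_i$. On the pair of vectors $t\partial_t+aY$, $Y$, the Hessians of $v$ and of $w=t^\kappa W$ are
$$t^ch\begin{pmatrix}1/\lambda&c-a\\c-a&q\end{pmatrix},\qquad
w\begin{pmatrix}\kappa(\kappa-1)-a(1-a)\gamma&(a-\kappa)\gamma\\(a-\kappa)\gamma&\gamma^2+\gamma-\dot\gamma\end{pmatrix}.$$
In the $m-1$ angular directions their eigenvalues are $t^ch/|y|^2$ and $-\gamma w/|y|^2$. In particular $w=1/\det D^2v$. With $b=\gamma/p$, the equation $v^{ij}w_{ij}=0$ becomes an autonomous system for $(\ell,p,b)$:
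\begin{align*}
\dot\ell&=\ell\big[(1+q)(1-\ell)+c(1-c)\lambda\big],\\
\dot p&=p\big[bp+2m-(1+q)(m+\ell)+c(1-c)\lambda\big],\\
\dot b&=b\big[1-m+p+\ell+\big(m(c-a)^2+2(c-a)(\kappa-a)-c(1-c)\big)\lambda\big]\\
&\qquad+\kappa(\kappa-1)\lambda q/p .
\end{align*}

\begin{lemma}\label{trap}
Let $\mu=m/(m-1)$. For suitable $\bar\ell>1$ and small $c>0$, the region
$$0\le\ell\le\bar\ell,\qquad \tfrac12\le p\le3.7\mu,\qquad 0\le b\le10+2\ell$$
is forward invariant.
\end{lemma}
\pf First let $c=0$ and $0\le\ell\le1$. Then $q=p+(\mu-1)\ell$, $\dot\ell\ge0$, and
$$\dot b=-b\big[m-1-p+(5\mu+1)\ell\big]+12m\mu\,\ell q/p .$$
\begin{itemize}
\item On $p=\frac12$ we have $\dot p/p\ge2m-(\mu+\frac12)(m+1)>0$.
\item On $p=3.7\mu$ we have $\dot p/p\le(10+2\ell)p+2m-(1+q)(m+\ell)$. This bound increases with $\ell$, and at $\ell=1$ it equals $\mu(37.7-2.7m)<0$.
\item On $b=10+2\ell$ the value of $\dot b$ increases with $\ell$, since its derivative is at least $10m-14(5\mu+1)>0$. At $\ell=1$ it equals $12(p+\mu^2/p-4\mu)$. This is negative because $|p/\mu-2|<\sqrt3$. So $\dot b<2\dot\ell$.
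\end{itemize}
These strict inequalities persist for $\bar\ell$ close to $1$ and $c$ small. For fixed $\bar\ell>1$ and small $c$, we have $\dot\ell<0$ on $\ell=\bar\ell$. Finally $\{\ell=0\}$ is invariant, and $\dot b\ge0$ on $b=0$. $\Box$

\medskip
Fix such a $c$. The rest point $(0,1,0)$ has eigenvalues $2$, $-m$ and $2-m$. The branch $\ell>0$ of its unstable curve is a trajectory which is smooth in $r^2$, with $\ell$ and $b$ asymptotic to positive multiples of $r^2$ at $0$. By Lemma \ref{trap} it exists for all $r$ and stays in the region.

Define $h>0$ by $\dot h=(1+q)h$, and define $V$ by the formula for $1/\lambda$. The equation for $\ell$ gives $\dot V=h$. The function $V$ is smooth in $r^2$, with $V(0)<0<V''(0)$. So $v$ is smooth and strictly convex in $\{t>0\}$, and $\s(v)=0$. Since $\gamma\ge0$ and $\lambda/h$ is bounded,
\begin{equation}\label{small}
w\le Ct^\kappa,\qquad v^{tt}=t^{2-c}q\lambda/(hp)\le Ct^{2-c}.
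\end{equation}
For large $r$ the equation for $\ell$ gives $\ell\ge\mathrm{const}>1$. Hence $V$ is comparable to $h$ there, and $h\ge\mathrm{const}\cdot r^{3/2}$.

\subsection{Proof of (a)}
Let $\psi_0=v+t$ and $\Omega=\{t>0,\ \psi_0<1\}$. On $\Omega$, $t$ is bounded and $|y|\le Ct^{a-c}$. So $\Omega$ is a bounded convex domain with $\partial\Omega=\{\psi_0=1\}\cup\{0\}$, and $\partial\Omega$ contains no segment. Note that $\psi_0(t,0)\to0$ as $t\to0$.

Near a point $(t_0,y_0)$ of the shell $\{\frac12\le\psi_0\le1\}$ with $t_0$ small, use the coordinates $(t/t_0,y/|y_0|)$. There $r$ is large and $t^ch$ is comparable to $1$. The trajectory stays in a compact set. So on a ball of fixed radius all derivatives of $\psi_0$ are bounded, and $D^2\psi_0$ and $|D\psi_0|$ are bounded below, uniformly in the point. The rest of the shell is compact. All estimates below are made in these charts.

Since $V\le h$, the quantity $t\partial_t\psi_0=t^c(cV-ah)+t$ is bounded away from $0$ on the shell for small $t$. So near $0$ the boundary is a graph $t=g(|y|)$ with $|y|^k|g^{(k)}|\le C_kg\le C_k|y|^m$. In particular $\partial\Omega\in C^2$.

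We now bend $\psi_0$ so that $w$ vanishes on $\partial\Omega$. Let $\chi$ be a smooth convex function on $(-\infty,1)$ with $\chi(s)=s$ for $s\le\frac12$, such that near $1$ its derivative $\rho=\chi'$ is given by
$$1-s=\int_\rho^\infty\tau^me^{-\tau}d\tau .$$
Then $\chi(1)$ is finite. Near $1$ the function $B=1/\chi''=\rho^me^{-\rho}$ is comparable to $1-s$, and $B'=m/\rho-1$. Let $\zeta\ge0$ be a cutoff function, equal to $1$ near $0$ and supported in $(-1,1)$. With the norm taken in the metric of $v$, put
$$\psi=\psi_0-\frac{(1-\psi_0)^2}{2\|\nabla\psi_0\|^2}\,\zeta\Big(\frac{1-\psi_0}\epsilon\Big),\qquad u=\chi(\psi)-\chi(1).$$
For small $\epsilon$ we have $D^2\psi\ge\frac12D^2v-C\,d\psi^2$, with $C$ independent of $\epsilon$. Since $\chi''/\chi'\to\infty$ at $1$, we can fix $\epsilon$ so that $D^2u\ge\frac12D^2v$ in $\Omega$.

We check that $K:=\s(u)$ is bounded. It vanishes where $\psi_0<\frac12$, so by the uniform charts we need only consider $\psi$ close to $1$. Let $\Pi^{ij}$ be the inverse of $D^2\psi$ on $\ker d\psi$. Define a vector field $X$ and a function $\nu$ by $X\psi=1$ and $D^2\psi(X,\cdot)=\nu\,d\psi$. All three are uniformly smooth up to $\{\psi=1\}$. There $D^2\psi$ annihilates $\nabla\psi_0$, so $\nu=O(B)$. We have
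$$u^{ij}=\frac{\Pi^{ij}}\rho+\Big(B-\frac{\nu\rho B^2}{1+\nu\rho B}\Big)X^iX^j .$$
The last fraction has bounded second derivatives, because $(\rho B^2)''=O(\rho)$, $(\rho B)'=O(\rho)$ and $(\rho B)''=O(1/B)$. From $\Pi^{ij}\psi_j=0$ we get $\psi_i\partial_j\Pi^{ij}=-\Pi^{ij}\psi_{ij}=-m$. Therefore
$$\partial_i\partial_ju^{ij}=-m(1/\rho)'+B''+O(1)=O(1).$$

Since $D^2u\ge\frac12D^2v$, the bounds in \eqref{small} also hold for $u$. Thus $1/\det D^2u\to0$ at every boundary point, including $0$. Moreover $g_k=\zeta(kt)$ satisfies $\int_\Omega(g_k+|Lg_k|)\le Ck^{c-1}$. So $u$ solves \eqref{D} off $N=\{0\}$, with $\varphi=0$. It is not a solution, since $u(t,0)\to-\chi(1)<0$. $\Box$

\subsection{Proof of (b)}
Let $m\ge3$. Choose $q>1$ so large that
$$\gamma:=(m-1)q-m-1>0,\qquad \Lambda:=\frac{\gamma\,((m-1)q-1)}{q(q+1)}>1 .$$
This is possible because $\Lambda\to(m-1)^2$ as $q\to\infty$. For $x\in\R^m$ and $r=|x|\le1$, let $\Psi=r^{1+q}$ and $W=\det D^2\Psi/\Psi=Cr^\gamma$. A direct calculation gives $\Psi^{ij}(\log W)_{ij}=\Lambda/\Psi$.

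Extend $W$ as a smooth positive function of $r>0$, equal to $e^{-r}$ for large $r$. Extend $\Psi$ radially by solving $\det D^2\Psi=W\Psi$. Since $\Psi\le r\Psi'$, we have $0<\Psi''\le Cr^mW$ for $r\ge1$. So $\Psi$ is entire, $\Psi'\to R<\infty$, and the Legendre transform $V$ of $\Psi$ is continuous on $\bar B_R(0)$.

Next solve
$$\lambda''=-\lambda^m/T,\quad T''=-\Lambda\lambda^{m-1},\qquad \lambda(0)=T(0)=1,\quad\lambda'(0)=T'(0)=0$$
on the maximal interval $(-t_0,t_0)$ on which $\lambda,T>0$. Both functions are even and strictly concave, so $t_0<\infty$. Since $(T'\lambda-T\lambda')'=(1-\Lambda)\lambda^m<0$, the product $T'\lambda$ stays below a negative constant near $t_0$. As $T'$ is bounded, $\lambda(t_0)>0$. Hence $T(t_0)=0$.

Put
$$\Omega=\{|t|<t_0,\ |y|<R\lambda(t)\},\qquad u=\lambda V(y/\lambda),\qquad N=\bar\Omega\cap\{y=0\}.$$
Off $N$ use the coordinates $(t,x)$, where $y=\lambda D\Psi(x)$. Then
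$$G=-\lambda''\Psi\,dt^2+\lambda\Psi_{ij}dx_idx_j,\qquad d\xi=\lambda^m\det D^2\Psi\,dt\,dx,\qquad w=TW .$$
So $u\in C(\bar\Omega)$ is convex, and $w\to0$ at $\partial\Omega\cup N$. By \eqref{id},
$$K:=\s(u)=\lambda^{-1}\big(\Lambda/\Psi-\Psi^{ij}(\log W)_{ij}\big).$$
This vanishes near $N$, and equals $\lambda^{-1}(\Lambda/\Psi+(m-1)/\Psi')$ for large $r$. So $K$ is smooth and bounded in $\Omega$.

By concavity $T\ge1-|t|/t_0$, so $\lambda'$ grows at most logarithmically at $\pm t_0$. Hence
$$\sum\|\nabla y_i\|^2=\lambda\sum\Psi_{ii}+T\lambda'^2\lambda^{-m}\Psi'^2/\Psi$$
is bounded near $N$. The functions $g_k=\zeta(k|y|)$ therefore satisfy $\int(g_k+|Lg_k|)\le Ck^{2-m}\to0$. Thus $u$ solves \eqref{D} off $N$, with $\varphi=u$. It is not a solution, since it vanishes on the segment $N$. $\Box$

\end{document}
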